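\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\sO{\mathcal{O}}
\def\sS{\mathcal{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Toric varieties via traces of differential forms]
{Yoshikawa's characterization of toric varieties via traces of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshikawa showed that, in characteristic zero, a smooth projective variety with an int-amplified endomorphism $f$ is toric exactly when $f_*$ takes each line bundle to a sum of line bundles.
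We give an elementary proof, which finds the Cox coordinates by taking the trace of one differential form.
It uses neither the minimal model program nor a Kunz-type theorem, and it does not need the Cox ring to be finitely generated in advance.
\end{abstract}

\maketitle

\section{Introduction}
On a smooth projective toric variety of positive characteristic, Frobenius push-forwards of line bundles split into line bundles, by a theorem of Thomsen \cite{thomsen}.
Achinger \cite{achinger} showed that no other smooth projective variety has this property.
Yoshikawa \cite{yoshikawa} found a counterpart in characteristic zero, whose proof rests on the minimal model program.
The purpose of this paper is to prove his theorem by classical means.

Recall that a finite endomorphism $f$ of a projective variety is \emph{int-amplified} when there is an ample divisor $A$ for which $f^*A-A$ is again ample.
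We say that a vector bundle \emph{splits} if it is a direct sum of line bundles.

\begin{thm}[{\cite[Theorem 1.1]{yoshikawa}}; Theorems \ref{only if} and \ref{if}]\label{main}
Let $k$ be an algebraically closed field of characteristic zero, and let $f$ be an int-amplified endomorphism of a smooth projective $k$-variety $X$.
For $X$ to be toric, it is necessary and sufficient that $f_*L$ split for all $L\in\Pic(X)$.
\end{thm}

\begin{rmk}
The proof of the ``if'' part in \cite{yoshikawa}, the only earlier one we know, has four stages.
It studies Albanese varieties of equivariant \'etale covers, deduces from the structure theorem of \cite{yoshikawa-fano} that $X$ is of Fano type, obtains finite generation of the Cox ring from \cite{bchm}, and concludes with the Kunz-type theorem of \cite{aim} and the criterion of \cite{hu-keel}.
None of these results is used here.
Beyond basic facts on coherent sheaves, our proof of this part needs Kodaira vanishing, Riemann--Roch, the theorem of the base, boundedness of effective divisors of bounded degree, and the formulas of Dedekind and Hurwitz for tame ramification.
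\end{rmk}

Our argument for the ``if'' part runs as follows.
Kodaira vanishing shows that $\Pic(X)$ is free.
The Cox ring $R$ is then the ring of functions on a smooth variety $U$, of dimension $m$ say, which carries a nowhere vanishing $m$-form $\eta$.
After replacing $f$ by an iterate, we write $\eta$ as the trace of a form $a_0\,da_1\wedge\cdots\wedge da_m$ with $a_i\in R$.
The splitting hypothesis says that $R$ is free over its image under pull-back, so this trace can be computed from matrices with entries in $R$.
Hence $\eta$ is itself a sum of such forms, and the grading forces $\eta=dx_1\wedge\cdots\wedge dx_m$ for some homogeneous $x_i\in R$.
Euler's identity now gives $R=k[x_1,\ldots,x_m]$.

Several ingredients are borrowed, although we prove them all.
The translation of splitting into freeness (Lemma \ref{free}) comes from \cite{achinger} and \cite{yoshikawa}.
Our ``only if'' part is Yoshikawa's argument, with Cayley--Hamilton in place of a finiteness theorem of Okawa.
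Lemma \ref{contract} is a form of the expansion property in \cite[Theorem 1.1]{meng}.
Lemma \ref{picard} imitates the vanishing theorems for Frobenius split varieties \cite[Chapter 1]{brion-kumar}, a method applied to int-amplified maps in \cite{kawakami-totaro}.
The trace of K\"ahler forms in Lemma \ref{trace} goes back, to our knowledge, to Ang\'eniol \cite{angeniol}; see also \cite{lipman}.
The way we use it is modeled on strong $F$-regularity \cite{hochster-huneke}.
Differentials and Euler's identity were used to recognize polynomial rings in \cite{chevalley}, and toric varieties in \cite{kw}.
Jiang and Luo \cite{jiang-luo} recently obtained polynomial Cox rings from Galois endomorphisms, by way of reflection groups.
What we add is the construction of the coordinates from the trace, which gives finite generation and regularity at the same time.

Varieties, morphisms and differentials are always taken over the field $k$ of Theorem \ref{main}.
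The letter $X$ denotes a smooth projective variety of dimension $n$, and $H$ a very ample divisor on it.
We assume $n\geq1$, the case of a point being trivial.

\section{Cox rings and their endomorphisms}\label{sec:cox}
Throughout this section, $\Pic(X)$ is assumed to be free of finite rank $r$.
We view the Cox ring as a ring of functions, give a Jacobian criterion for $X$ to be toric, and restate the splitting condition.

\begin{defn}
Fix a basis $L_1,\ldots,L_r$ of $\Pic(X)$, and represent the elements of $\Pic(X)=\Z^r$ by the bundles $L^v=\bigotimes_i L_i^{\otimes v_i}$.
Put
\[
\sS:=\bigoplus_{v\in\Z^r}L^v,\qquad p\colon U:=\Spec_X\sS\to X .
\]
The \emph{Cox ring} of $X$ is
\[
R:=H^0(U,\sO_U)=\bigoplus_{L\in\Pic(X)}R_L,\qquad R_L=H^0(X,L).
\]
An element is \emph{homogeneous} if it lies in some $R_L$.
For $0\neq a\in R_L$ we put $\deg a:=L\cdot H^{n-1}$, which is a positive integer unless $a\in k$.
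\end{defn}

Generators $t_1,\ldots,t_r$ of $L_1,\ldots,L_r$ over an open set $V\subset X$ identify $p^{-1}(V)$ with $V\times T$, where $T=(k^*)^r$.
Thus $U$ is a smooth variety of dimension $m:=n+r$.
The torus $T$ acts on it, and the homogeneous elements of $R$ are the eigenfunctions.
The one-parameter subgroup with weights $L_i\cdot H^{n-1}$ gives an \emph{Euler vector field} $\xi$ on $U$, with $\xi(a)=(\deg a)a$ for homogeneous $a\neq0$.
If $s$ is a non-zero section of an ample line bundle, then $\{s\neq0\}\subset U$ is affine with coordinate ring $R[1/s]$.
These sets cover $U$, and in particular $R$ has fraction field $k(U)$.

\begin{prop}\label{volume}
There is a nowhere vanishing $m$-form $\eta$ on $U$ which is an eigenvector for $T$.
\end{prop}

\begin{proof}
Fix an isomorphism $L^\kappa\simeq\omega_X$, where $\kappa\in\Z^r$.
Over $V$ as above, let $\beta$ be the $n$-form corresponding to $t^\kappa=\prod_i t_i^{\kappa_i}$, and put
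\[
\eta:=t^{-\kappa}\,p^*\beta\wedge\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_r}{t_r}.
\]
Multiplying the $t_i$ by units $u_i$ on $V$ multiplies both $t^\kappa$ and $\beta$ by $u^\kappa$, and $\beta\wedge du_i=0$.
So these local forms glue.
\end{proof}

\begin{lem}\label{jacobian}
Suppose that $x_1,\ldots,x_m\in R$ are homogeneous and that $dx_1\wedge\cdots\wedge dx_m$ vanishes nowhere on $U$.
Then $R=k[x_1,\ldots,x_m]$ and $X$ is toric.
\end{lem}

\begin{proof}
The $dx_i$ form a basis of $\Omega^1_U$.
In particular the $x_i$ are non-constant, so $\deg x_i>0$.
Given a non-constant homogeneous $a\in R$, write $da=\sum_i c_i\,dx_i$ with $c_i\in R$.
Contracting with $\xi$ gives
\[
(\deg a)\,a=\sum_i(\deg x_i)\,c_ix_i .
\]
Passing to homogeneous components in this equation, we may assume that each non-zero $c_i$ is homogeneous with $\deg c_i<\deg a$.
By induction on the degree, $a\in k[x_1,\ldots,x_m]$.

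It follows that $H^0(X,\sO_X(H))$ has a basis $\mu_0,\ldots,\mu_l$ of monomials in the $x_i$.
The composite $U\to X\hookrightarrow\mathbb{P}^l$ is $(\mu_0:\cdots:\mu_l)$, and $(x_1,\ldots,x_m)\colon U\to\mathbb{A}^m$ is \'etale, hence dominant.
So $X$ is the closure of the image of the homomorphism from $(k^*)^m$ to the torus of $\mathbb{P}^l$ given by these monomials.
This image is a closed subtorus, so it is open in its closure $X$ and acts on $X$.
As $X$ is normal, it is toric.
\end{proof}

\begin{prop}\label{lift}
Let $f\colon X\to X$ be finite.
Then $f^*$ is injective on $\Pic(X)$ with finite cokernel, and $f$ lifts to a finite surjective morphism $g\colon U\to U$ such that $\phi:=g^*\colon R\to R$ restricts to the pull-back $R_L\to R_{f^*L}$ for each $L$.
\end{prop}

\begin{proof}
Since $X$ is smooth, $f$ is flat and surjective.
If $f^*L$ is trivial, then $L\otimes f_*\sO_X\simeq f_*\sO_X$.
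Taking determinants shows that $L$ is torsion, hence trivial.
So $f^*$ is an injective endomorphism of $\Z^r$, and its cokernel is finite.

Choose an isomorphism of each $f^*L_i$ with its representative $L^v$.
Products of these isomorphisms identify $f^*\sS$ with the subalgebra $\bigoplus_{v\in f^*\Z^r}L^v$ of $\sS$, over which $\sS$ is finite.
We take for $g$ the composite of the finite surjections $U\to\Spec_X f^*\sS=X\times_{f,X}U\to U$.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 4]{achinger}, \cite[\S\S3--4]{yoshikawa}}]\label{free}
In the setting of Proposition \ref{lift}, all the bundles $f_*L$ split if and only if $R$ has a finite homogeneous basis as a $\phi(R)$-module.
Such a basis is also a basis of the $\sO_U$-module $g_*\sO_U$.
\end{lem}

\begin{proof}
Let $L$ run over representatives of the finitely many cosets of $f^*\Pic(X)$.
Then $R$ is the direct sum of the $\phi(R)$-submodules
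\[
E_L:=\bigoplus_{M\in\Pic(X)}R_{L\otimes f^*M}=\bigoplus_{M\in\Pic(X)}H^0(X,f_*L\otimes M).
\]
The second equality is the projection formula, and under it $\phi(a)$ acts as multiplication by $a$.
If $f_*L=\bigoplus_jM_j$, then the elements $1\in H^0(X,M_j\otimes M_j^{-1})$ form a basis of $E_L$.

Conversely, a finite homogeneous basis of $R$ contains a basis of $E_L$ for any $L$.
Its members lie in spaces $H^0(X,f_*L\otimes M_j^{-1})$, so they define a map $\bigoplus_jM_j\to f_*L$.
This map is bijective on global sections after every twist, and is therefore an isomorphism \cite[Proposition II.5.15]{hartshorne}.

The last assertion follows by localizing to the affine open sets $\Spec R[1/s]$ which cover $U$.
\end{proof}

\section{Proof of the ``only if'' part}
As in \cite{yoshikawa}, this direction holds for an arbitrary finite endomorphism.

\begin{thm}\label{only if}
If $X$ is toric and $f\colon X\to X$ is finite, then $f_*L$ splits for all $L\in\Pic(X)$.
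\end{thm}

\begin{proof}
For a smooth projective toric variety, $\Pic(X)$ is free of finite rank and $R$ is a polynomial ring in homogeneous variables $x_1,\ldots,x_m$ (\cite[\S1]{cox}, \cite[\S2.1]{adhl}).
The morphism $g$ of Proposition \ref{lift} is flat because $U$ is smooth.
Multiplication by $a\in R$ on the vector bundle $g_*\sO_U$ has a characteristic polynomial with coefficients in $R$, so $a$ is integral over $\phi(R)$ by Cayley--Hamilton.

Hence $\phi(x_1),\ldots,\phi(x_m)$ is a homogeneous system of parameters of $R$, graded by $\deg$.
A positively graded Cohen--Macaulay $k$-algebra is free over the subalgebra generated by such a system, and any homogeneous lift of a $k$-basis of the quotient by the system is a basis \cite[\S3]{stanley}.
Thus $R$ has a finite basis over $\phi(R)$ consisting of monomials, and Lemma \ref{free} applies.
\end{proof}

\section{Proof of the ``if'' part}
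We need three lemmas.
The first is the only place where the definition of an int-amplified endomorphism is used.

\begin{lem}\label{contract}
Let $f\colon X\to X$ be int-amplified and let $L\in\Pic(X)$.
There is an integer $e\geq1$ such that $\sO_X$ is the only line bundle $M$ that can satisfy both
\[
H^0(X,M)\neq0\quad\text{and}\quad H^0(X,L\otimes(f^e)^*M^{-1})\neq0 .
\]
\end{lem}

\begin{proof}
Since ampleness is an open condition, there are an ample divisor $A$ and a rational number $q>1$ with $f^*A-qA$ ample.
By induction, $(f^e)^*A-q^eA$ is ample for all $e\geq1$.
The effective divisors $E$ with $E\cdot A^{n-1}\leq L\cdot A^{n-1}$ are parametrized by a Chow scheme of finite type \cite[\S I.3]{kollar}, so they lie in finitely many numerical classes.
Choose $t>0$ such that $tA-E$ is nef for all of them, and then $e\geq 1$ with $q^e>tA^n$.

If $M$ satisfies both conditions, then $M\simeq\sO_X(D)$ with $D$ effective, and $(f^e)^*D$ is one of the divisors $E$.
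Hence
\[
(f^e)^*(tq^{-e}A-D)=tq^{-e}\bigl((f^e)^*A-q^eA\bigr)+\bigl(tA-(f^e)^*D\bigr)
\]
is nef.
As $f^e$ is surjective, $tq^{-e}A-D$ is nef as well.
Therefore $D\cdot A^{n-1}\leq tq^{-e}A^n<1$, and $D=0$.
\end{proof}

Observe that if $f_*L$ splits for all $L$, then by induction so does $f^e_*L$ for every $e\geq1$.

\begin{lem}\label{picard}
Let $f\colon X\to X$ be int-amplified, and suppose that $f_*L$ splits for all $L\in\Pic(X)$.
Then $\Pic(X)$ is free of finite rank.
\end{lem}

\begin{proof}
Choose $l>0$ such that $L:=\omega_X(lH)$ has a non-zero section, and take $e$ as in Lemma \ref{contract}.
Some line bundle summand $M$ of $f^e_*L$ has a non-zero section.
Its inclusion is adjoint to a non-zero map $(f^e)^*M\to L$, so $M\simeq\sO_X$.

Let $N$ be a numerically trivial line bundle.
Then $N$ is a direct summand of $f^e_*L\otimes N=f^e_*(L\otimes(f^e)^*N)$, whose higher cohomology is zero by Kodaira vanishing.
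This applies to $\sO_X$ too, so Riemann--Roch gives
\[
h^0(N)=\chi(N)=\chi(\sO_X)=h^0(\sO_X)=1 .
\]
A numerically trivial line bundle with a non-zero section is trivial.
Thus $\Pic(X)$ is the group of divisors modulo numerical equivalence, which is free of finite rank by the theorem of the base.
\end{proof}

Fix an integer $m\geq1$.
For a $k$-algebra $B$ which is a domain with fraction field $K$, let $W(B)\subset\Omega^m_K$ be the set of finite sums of forms $a_0\,da_1\wedge\cdots\wedge da_m$ with all $a_i\in B$.
For a finite extension $K'/K$ we have $\Omega^m_{K'}=K'\otimes_K\Omega^m_K$, so the field trace induces a map $\Tr\colon\Omega^m_{K'}\to\Omega^m_K$.

\begin{lem}[cf.\ \cite{angeniol}, \cite{lipman}]\label{trace}
Let $B\subset B'$ be $k$-algebras which are domains, with $B'$ free of finite rank over $B$.
Then $\Tr(W(B'))\subset W(B)$.
\end{lem}

\begin{proof}
Let $K\subset K'$ be the fraction fields and let $\nu$ be the rank.
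Fix a basis of $B'$ over $B$; it is also a basis of $K'$ over $K$.
For $a\in B'$, let $[a]$ be the matrix of multiplication by $a$, and let $d[a]$ be its entrywise differential.
The entries of $[a]$ lie in $B$, so it suffices to prove that
\begin{multline}\label{formula}
m!\,\Tr(a_0\,da_1\wedge\cdots\wedge da_m)\\
=\sum_{\sigma\in S_m}\sgn(\sigma)\tr\bigl([a_0]\,d[a_{\sigma(1)}]\wedge\cdots\wedge d[a_{\sigma(m)}]\bigr).
\end{multline}

We check this over an algebraic closure $\overline K$.
Let $\tau_1,\ldots,\tau_\nu\colon K'\to\overline K$ be the $K$-embeddings, so that $\Tr=\sum_i\tau_i$.
Since $\overline K\otimes_KK'\simeq\overline K^{\,\nu}$, there is an invertible matrix $P$ over $\overline K$ such that
\[
P^{-1}[a]P=\Delta(a):=\diag(\tau_1(a),\ldots,\tau_\nu(a))
\]
for all $a$.
With $\theta:=P^{-1}dP$, the Leibniz rule gives
\[
\Gamma(a):=P^{-1}\,d[a]\,P=d\Delta(a)+\theta\Delta(a)-\Delta(a)\theta .
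\]
Put $v_i:=(\tau_i(a_1),\ldots,\tau_i(a_m))\in\overline K^{\,m}$, and consider the vectors of $1$-forms $\gamma_{ij}:=(\Gamma(a_1)_{ij},\ldots,\Gamma(a_m)_{ij})$.
Then
\[
\gamma_{ii}=dv_i,\qquad \gamma_{ij}=(v_j-v_i)\,\theta_{ij}\quad(i\neq j).
\]
Conjugating by $P$ and expanding the matrix trace, we turn the right side of \eqref{formula} into
\begin{equation}\label{paths}
\sum_{i_0,\ldots,i_{m-1}}\tau_{i_0}(a_0)\,D(\gamma_{i_0i_1},\gamma_{i_1i_2},\ldots,\gamma_{i_{m-1}i_m}),\qquad i_m:=i_0,
\end{equation}
where $D(\alpha_1,\ldots,\alpha_m):=\sum_\sigma\sgn(\sigma)\,(\alpha_1)_{\sigma(1)}\wedge\cdots\wedge(\alpha_m)_{\sigma(m)}$.

The map $D$ is multilinear, and for vectors $w_s\in\overline K^{\,m}$ and $1$-forms $\beta_s$ it satisfies
\[
D(w_1\beta_1,\ldots,w_m\beta_m)=\det(w_1,\ldots,w_m)\,\beta_1\wedge\cdots\wedge\beta_m .
\]
Every vector of $1$-forms is a sum of vectors $w\beta$.
Hence $D$ vanishes as soon as some of its arguments have the shape $w_s\beta_s$ with linearly dependent $w_s$.
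If the sequence $i_0,\ldots,i_m$ is not constant, the vectors $v_{i_s}-v_{i_{s-1}}$ with $i_s\neq i_{s-1}$ form a non-empty family with sum zero, because $i_m=i_0$.
So only the constant sequences contribute to \eqref{paths}.
The constant sequence with value $i$ contributes $m!\,\tau_i(a_0\,da_1\wedge\cdots\wedge da_m)$, and \eqref{formula} follows.
\end{proof}

\begin{thm}\label{if}
Let $f\colon X\to X$ be int-amplified, and suppose that $f_*L$ splits for all $L\in\Pic(X)$.
Then $X$ is toric.
\end{thm}

\begin{proof}
By Lemma \ref{picard}, Section \ref{sec:cox} applies to $X$.
Let $m=\dim U$ and $K=k(U)$, and let $\eta$ be as in Proposition \ref{volume}.
For $a_1,\ldots,a_m\in R$, define $J(a_1,\ldots,a_m)\in R$ by
\[
da_1\wedge\cdots\wedge da_m=J(a_1,\ldots,a_m)\,\eta .
\]
If the $a_i$ are homogeneous, then so is $J(a_1,\ldots,a_m)$, since $\eta$ is a $T$-eigenvector.
The homogeneous elements generate the field $K$, so we can choose a transcendence basis $a_1,\ldots,a_m$ among them.
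Then $c:=J(a_1,\ldots,a_m)$ is a non-zero element of some $R_L$.
Take $e$ as in Lemma \ref{contract} for this $L$, and let $g$ and $\phi$ be given by Proposition \ref{lift} for $f^e$.

We first find an $\sO_U$-linear map $\psi\colon g_*\sO_U\to\sO_U$ with $\psi(c)=1$.
By Lemma \ref{free}, $R$ has a finite homogeneous basis $(b_j)$ over $\phi(R)$.
Write $c=\sum_j\phi(y_j)b_j$, with each $y_j$ homogeneous and each term in $R_L$.
Pick $j$ with $y_j\neq0$, say $y_j\in R_M$.
Then $b_j$ is a non-zero section of $L\otimes(f^e)^*M^{-1}$, so $M$ is trivial and $y_j\in k^*$.
We take for $\psi$ the $j$-th coordinate function of the basis $(b_j)$ of $g_*\sO_U$, divided by $y_j$.

Next we express $\psi$ as a trace.
Let $\Tr$ denote the trace, of functions or of forms, for the finite extension $\phi\colon K\to K$.
The trace pairing is non-degenerate, so there is $u\in K$ with $\psi(a)=\Tr(ua)$ for all local sections $a$ of $g_*\sO_U$.
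Let $E\subset U$ be a prime divisor, and let $\varepsilon$ be the ramification index of $g$ along $E$.
Since $\psi$ takes regular values, $u$ lies in the inverse different over the discrete valuation ring of $g(E)$.
In characteristic zero the different has order $\varepsilon-1$ along $E$ \cite[III, \S6, Proposition 13]{serre}, so $u$ has a pole of order at most $\varepsilon-1$ there.
By the Hurwitz formula, $g^*\eta$ vanishes to order $\varepsilon-1$ along $E$.
Hence $u\,g^*\eta$ is regular on $U$, that is, $u\,g^*\eta=a_0\eta$ for some $a_0\in R$.
Therefore
\[
\Tr(a_0\,da_1\wedge\cdots\wedge da_m)=\Tr(uc\,g^*\eta)=\Tr(uc)\,\eta=\psi(c)\,\eta=\eta .
\]

Lemma \ref{trace}, applied to the finite free extension $\phi\colon R\to R$, now gives $\eta\in W(R)$.
Dividing by $\eta$ and using the multilinearity of $J$, we see that the elements $J(x_1,\ldots,x_m)$ with homogeneous $x_i$ generate the unit ideal of $R$.
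They are homogeneous, and the homogeneous elements of positive degree generate a proper ideal.
So one of them is a non-zero constant.
The corresponding form $dx_1\wedge\cdots\wedge dx_m$ vanishes nowhere, and $X$ is toric by Lemma \ref{jacobian}.
\end{proof}

\end{document}
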